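\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\Lat}{\mathfrak L}
\newcommand{\var}{\operatorname{var}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\down}{\mathord\downarrow}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.8em,itemsep=3pt}
\title[Finite bases beyond inclines]{Finite bases beyond inclines:\\ deletion laws and optimal bounds}
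\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Among all sets of inequalities between words that hold in inclines, we
determine those whose finite additively idempotent semiring models are
all finitely based. Five finite semirings are the only obstructions,
and in their absence every finite model generates a Cross variety. In
particular, the single law $xy\le x$ suffices. We also prove that
exactly $2n-3$ variables are needed to define the subvarieties of the
$n$th decreasing Catalan semiring variety, and we find the asymptotics
of the triple logarithm of the number of these subvarieties.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{ai-semiring} is an algebra $(S;+,\cdot)$ in which $+$ is a
semilattice operation and $\cdot$ is an associative operation that
distributes over $+$ from both sides. We write $a\le b$ for $a+b=b$;
both operations are monotone for this order. The \emph{inclines}
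\cite{CKR} are the ai-semirings satisfying
\begin{equation}\label{eq:incline}
 xy\le x,\qquad xy\le y.
\end{equation}

An algebra $S$, or the variety $\var S$ that it generates, is
\emph{finitely based} if finitely many of its identities imply all the
others. A \emph{Cross variety} is a finitely based variety that has a
finite generator and a finite subvariety lattice. Finite ai-semirings
can be nonfinitely based~\cite{Dolinka,JRZ}, and Wang's classification
for order five~\cite{Wang} shows that both behaviours are frequent. It
is therefore natural to look for laws that guarantee a finite basis.
The identity $x^2\approx x$ is one~\cite{Pastijn}.

Wu~\cite{Wu} recently showed that the pair~\eqref{eq:incline} is
another: the variety generated by a finite incline is always Cross.
Related positive results for commutative inclines were obtained by Zhou
and Gao~\cite{ZhouGao}. They also found continuum many locally finite,
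nonfinitely based varieties of inclines, so finiteness cannot be
relaxed to local finiteness. Here we ask how far the
laws~\eqref{eq:incline} can be relaxed.

A \emph{deletion law} is an inequality $u\le v$ between nonempty words,
where $v$ is obtained from $u$ by deleting at least one letter. These
are precisely the nontrivial inequalities between words that hold in
all inclines. Our main theorem settles the question for every set of
such laws.

\begin{theorem}\label{thm:main}
There are finite nonfinitely based ai-semirings $Q_1,Q_2,Q_3,Q_4$ such
that the following are equivalent for every set $\Sigma$ of deletion
laws:
\begin{enumerate}
\item every finite ai-semiring satisfying $\Sigma$ generates a Cross
variety;
\item every finite ai-semiring satisfying $\Sigma$ is finitely based;
\item none of $Q_1,Q_2,Q_3,Q_4,Q_4^{\op}$ satisfies $\Sigma$.
\end{enumerate}
\end{theorem}

Here $Q_4^{\op}$ is $Q_4$ with the multiplication reversed.
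Section~\ref{sec:class} gives a fourth equivalent condition that can be
read directly from the words in $\Sigma$. For one law it takes the
following form.

\begin{corollary}\label{cor:single}
All finite ai-semirings satisfying a deletion law $u\le v$ are finitely
based if and only if $v$ is a variable that either occurs exactly once
in $u$ or is neither the first nor the last letter of $u$. In that case
they all generate Cross varieties.
\end{corollary}

Thus either half of~\eqref{eq:incline} is enough, and so is
$xy_1\cdots y_k\le x$ for any $k\ge1$. On the other hand, $x^2\le x$,
which is a common weakening of $x^2\approx x$ and
of~\eqref{eq:incline}, is not enough. For $xy\le x$ we also treat
infinite semirings of finite additive height, as Wu did for inclines.

Our second theorem concerns inclines themselves. For $n\ge3$, let
$\W_n$ consist of the inclines that satisfy
\[
 \sigma_n:\quad x_1\cdots x_{n-1}\approx
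 \sum_{i=1}^{n-1}x_1\cdots x_{i-1}x_i^{\,n}x_{i+1}\cdots x_{n-1}.
\]
Gusev and Volkov~\cite[Theorem~4.12]{GV} identified $\W_n$ as the
variety generated by the decreasing Catalan semiring $\mathbf C_n^-$,
and asked for the size of its subvariety lattice $\Lat(\W_n)$
\cite[Section~6.3]{GV}. Wu proved that $n-2+2^{n-1}$ variables suffice
to define any subvariety within $\W_n$. This yields an upper bound of
order $n2^n$ for $\log_2\log_2\log_2|\Lat(\W_n)|$. We replace both
estimates by sharp ones.

\begin{theorem}\label{thm:sharp}
Let $n\ge3$, and put $\gamma=(1+\sqrt5)/2$.
\begin{enumerate}
\item Every subvariety of $\W_n$ is defined within $\W_n$ by identities
in at most $2n-3$ variables. For each $n$, some subvariety cannot be so
defined with fewer variables.
\item $\log_2\log_2\log_2|\Lat(\W_n)|=2n^2\log_2\gamma+O(n\log n)$.
\end{enumerate}
\end{theorem}

The positive results develop the method of~\cite{Wu}: reduce the lower
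side of an inequality to boundedly many letters and idempotent blocks,
compress the variables by one substitution, and recover the inequality
by a second. Without~\eqref{eq:incline}, an idempotent block is no
longer determined by its variables. We show that this matters only for
the first block of each word. The negative results use Pol\'ak's
syntactic semirings~\cite{Polak}. They follow the familiar plan of
encoding an unsolvable system of constraints whose small parts are
solvable; compare the hypergraphs of Jackson, Ren, and Zhao~\cite{JRZ}
and the path identities of Ma and Yue~\cite{MaYue}.

The signature is always $\{+,\cdot\}$, with no constants.

\section{Preliminaries and syntactic semirings}

For an alphabet $Z$, let $Z^+$ be the set of nonempty words over $Z$,
and let $Z^*$ include the empty word. Words are nonempty unless stated
otherwise. The set of letters in a word or term $w$ is $\con(w)$. A
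word is \emph{linear} if it repeats no letter. A \emph{subword} is a
subsequence, and a \emph{factor} is a subsequence of consecutive
letters.

The free ai-semiring over $Z$ consists of the finite nonempty subsets
of $Z^+$, under union and concatenation~\cite{KP}. We accordingly
identify a term with its set of summands. Every identity is equivalent
to finitely many inequalities $w\le q$, with $w$ a word and $q$ a term.
We write $F_{\V}(d)$ for the free algebra of rank $d$ in a variety
$\V$, and refer to~\cite{BS} for universal algebra. The next two lemmas
are standard.

\begin{lemma}\label{lem:linear}
Every inequality $w\le q$ is equivalent to one whose lower side is a
linear word.
\end{lemma}

\begin{proof}
Write $w=z_1\cdots z_r$ and take new variables $z_1',\ldots,z_r'$. Let
$\varphi$ replace each $z\in\con(w)$ by the sum of the $z_j'$ with
$z_j=z$. Then $w\le q$ implies $z_1'\cdots z_r'\le\varphi(q)$.
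Substituting $z_j$ for $z_j'$ gives the converse.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $\U$ be a finitely based, locally finite variety. If, for some $K$,
every subvariety is defined within $\U$ by identities in at most $K$
variables, then every subvariety of $\U$ is Cross.
\end{lemma}

\begin{proof}
As $F_{\U}(K)$ is finite, there are only finitely many such identities
up to equivalence in $\U$. So there are finitely many subvarieties, and
all are finitely based. A subvariety $\V$ has the same $K$-variable
identities as $\var F_{\V}(K)$, and hence equals it.
\end{proof}

Let $Z$ be finite and $L\subseteq Z^+$. Call terms $p,p'$ over $Z$
equivalent if, for all $U,V\in Z^*$, the set $UpV$ meets $L$ exactly
when $Up'V$ does. This is a congruence. The quotient $S(L)$ is the
syntactic semiring of the complement of $L$, and it is finite when $L$
is regular~\cite{Polak}. By definition, $S(L)$ satisfies $w\le q$ if
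and only if
\begin{equation}\label{eq:criterion}
 U\varphi(w)V\cap L\ne\varnothing\quad\Longrightarrow\quad
 U\varphi(q)V\cap L\ne\varnothing
\end{equation}
for all $U,V\in Z^*$ and all substitutions $\varphi$ of terms over $Z$.
When $w$ is linear, substitutions of words suffice, since we may pick
one summand of each $\varphi(z)$. If $w\in L$ and no summand of $q$
lies in $L$, then $w\le q$ fails in $S(L)$, the letters being regarded
as variables.

If $L$ is closed under nonempty subwords, then $S(L)$ is an incline
by~\eqref{eq:criterion}. Taking for $L$ the subwords of $u$, we see
that $u\le v$ holds in all inclines only if $v$ is a subword of $u$.
The converse is immediate from~\eqref{eq:incline}.

Given sets of letters $A_0,\ldots,A_r$ and words $e_1,\ldots,e_r$ of
length at most one, let
\[
 \down(A_0^*e_1A_1^*\cdots e_rA_r^*)
\]
be the set of nonempty subwords of words of the indicated form. We call
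this a \emph{chain language} with \emph{blocks} $A_0,\ldots,A_r$. Its
words are read by an automaton going from state $0$ to state $r$. The
letters of $A_i$ loop at state $i$, and the \emph{step} from $i-1$ to
$i$ reads $e_i$ or nothing. A factor that is read without a step can be
repeated without leaving the language.

\section{A bound on the number of variables beyond inclines}

For $n\ge2$, let $\U_n$ be the variety of ai-semirings satisfying
\begin{gather}
 x^{2n}\approx x^n,\qquad x^ny\le x,\label{eq:U1}\\
 t^nz(xy)^n\approx t^nz(yx)^n,\label{eq:U2}\\
 x_1\cdots x_n\approx
 \sum_{i=1}^n x_1\cdots x_{i-1}x_i^{\,n}x_{i+1}\cdots x_n.\label{eq:U3}
\end{gather}

\begin{lemma}\label{lem:content}
Let $t,u,u',w$ be words.
\begin{enumerate}
\item The laws~\eqref{eq:U1} imply $u^nw\approx u^n$ whenever
$\con(w)\subseteq\con(u)$. In particular, they imply $x^n\le x$.
\item If $\con(u)=\con(u')$, then $\U_n$ satisfies
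$t^nwu^n\approx t^nw(u')^n$. Here $w$ may be empty.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:U1}, $gs\le g$ for every multiplicative idempotent $g$
and every element $s$. Put $e=(xy)^n$ and $f=(yx)^n$, so that $ex=xf$.
Then
\[
 e=ex\cdot y(xy)^{n-1}=xf\cdot y(xy)^{n-1}\le xf=ex\le e.
\]
Hence $(xy)^nx\approx(xy)^n$. Taking $y=x$ gives
$x^n\approx x^{n+1}\le x$. It follows that $u^nu_1\approx u^n$ for
every prefix $u_1$ of $u$. Comparing consecutive prefixes gives
$u^nx\approx u^n$ for every $x\in\con(u)$.

(ii) By (i), the idempotents $e=u^n$ and $e'=(u')^n$ satisfy $ee'=e$
and $e'e=e'$. Apply~\eqref{eq:U2} with $x=e$, $y=e'$, and $z=t^nw$.
\end{proof}

\begin{lemma}\label{lem:normal}
The variety $\U_n$ is locally finite. In $\U_n$, every word is a sum of
words of length less than $n$ and words
\begin{equation}\label{eq:normal}
 p\,x^nf_1\cdots f_r\qquad(0\le r<2n),
\end{equation}
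where $p$ is a possibly empty word of length less than $n$, $x$ is a
variable, and each $f_j$ is a variable or the $n$th power of a word.
\end{lemma}

\begin{proof}
We show by induction on $d$ that the words in $d$ variables represent
finitely many elements of $F_{\U_n}(d)$. Write such a word as
$u_1\cdots u_ju'$, where each $u_i$ is the shortest possible next factor
containing all $d$ variables, and the possibly empty word $u'$ omits a
variable. Each $u_i$ omits a variable once its last letter is removed.
By induction, the $u_i$ and $u'$ take finitely many values. This
settles the case $j<n$. If $j\ge n$, then~\eqref{eq:U3} and
Lemma~\ref{lem:content}(i) turn the word into
$\sum_{i=1}^n u_1\cdots u_{i-1}u_i^n$, which also takes finitely many
values. Every term is a sum of words, so $F_{\U_n}(d)$ is finite.

Now consider a product of at least $2n$ factors, each a variable or an
$n$th power. Divide it into $n$ groups of at least two factors and
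apply~\eqref{eq:U3}. In each summand one group has become a single
$n$th power, so the number of factors has dropped. By induction, every
word is a sum of products $f_1\cdots f_r$ with $r<2n$. To
obtain~\eqref{eq:normal} from a word of length at least $n$, first
apply~\eqref{eq:U3} to its first $n$ letters. Then reduce the part
following $x_i^n$ in the $i$th summand.
\end{proof}

\begin{proposition}\label{prop:U}
Every subvariety of $\U_n$ is Cross.
\end{proposition}

\begin{proof}
Put
\[
 C=\bigl(|F_{\U_n}(3n+4^n)|+1\bigr)^2,\qquad K=3n+4^n2^C.
\]
Let $v\le q$ be an inequality with $v$ of one of the two forms in
Lemma~\ref{lem:normal}. By Lemma~\ref{lem:cross}, it suffices to show
that $v\le q$ is equivalent in $\U_n$ to an inequality in at most $K$
variables.

If $v$ has length less than $n$, mark all its variables. Otherwise mark
the variables of $p$, the variable $x$, and those $f_j$ that are
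variables. At most $3n$ variables are marked. The \emph{type} of an
unmarked variable $y$ of $v$ or $q$ is the set of all $j$ such that
$y$ occurs in $f_j$. There are at most $4^n$ types. Let $g_\tau$ be the
product of all unmarked variables of type $\tau$. Define a substitution
$\theta$ that fixes marked variables and sends $y$ of type $\tau$ to
\[
 \widehat y=(y^ng_\tau)^n.
\]
By~\eqref{eq:U1}, $\widehat y\le y$, and so $\theta(q)\le q$.

Let $\rho$ be any substitution that fixes marked variables and sends
each unmarked variable to one of the same type. The unmarked variables
of $f_j$ form a union of whole type classes. Hence $\theta\rho(f_j)$
and $f_j$ have the same variables. Every $f_j$ is preceded by $x^n$, so
Lemma~\ref{lem:content}(ii) gives
\begin{equation}\label{eq:fixed}
 \theta\rho(v)\approx v.
\end{equation}

We next choose $\rho$. A summand of $q$ containing an unmarked variable
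has the form $sys'$, where $y$ is its first unmarked variable and
$s,s'$ may be empty. Form $\bar s'$ by replacing every unmarked
variable in $s'$ by a symbol for its type. Let $\eta$ substitute
$g_\tau^n$ for the symbol of $\tau$. Since $\widehat{\rho(y)}$ is an
$n$th power, Lemma~\ref{lem:content}(ii) gives
\begin{equation}\label{eq:summand}
 \theta\rho(sys')\approx s\,\widehat{\rho(y)}\,\eta(\bar s').
\end{equation}
The words $s$ and $\bar s'$ use at most $3n+4^n$ symbols. Thus the pairs
$(s,\bar s')$ fall into at most $C$ classes under equivalence in
$\U_n$. Label each unmarked variable $y$ by its type together with the
set of classes arising from the summands whose first unmarked variable
is $y$. Let $\rho$ send all variables with the same label to one of
them.

By this choice, the right side of~\eqref{eq:summand} is equivalent to
the $\theta$-image of a summand of $q$ whose first unmarked variable is
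$\rho(y)$. Summands with only marked variables are fixed. Therefore
$\theta\rho(q)\le\theta(q)$. The inequality $\rho(v)\le\rho(q)$ is an
instance of $v\le q$ with at most $K$ variables. Applying $\theta$ to
it and using~\eqref{eq:fixed}, we recover
\[
 v\approx\theta\rho(v)\le\theta\rho(q)\le\theta(q)\le q.\qedhere
\]
\end{proof}

In a finite semigroup, $x^\omega$ denotes the idempotent power of $x$.
The \emph{additive height} of an ai-semiring is the largest number of
elements in a chain for $\le$.

\begin{theorem}\label{thm:sufficient}
An ai-semiring $S$ generates a Cross variety in each of the following
cases:
\begin{enumerate}
\item $S$ is finite and satisfies $x^\omega y\le x$ and
$t^\omega z(xy)^\omega\approx t^\omega z(yx)^\omega$;
\item $S$ has finite additive height and satisfies $xy\le x$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i), take $n>|S|$ such that all $n$th powers are idempotent.
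Then \eqref{eq:U1} and~\eqref{eq:U2} hold by hypothesis. In case (ii),
let $n$ exceed the height. The powers of an element descend, so they
are constant from the $n$th on, and~\eqref{eq:U1} holds. For
$e=(xy)^n$ and $f=(yx)^n$, Lemma~\ref{lem:content}(i) gives
$ze=zef\le zf$. By symmetry $ze=zf$, which proves~\eqref{eq:U2}.

Let $a_1,\ldots,a_n\in S$ and $p_i=a_1\cdots a_i$. We have $p_i=p_j$
for some $i<j$: in case (i) because $n>|S|$, and in case (ii) because
the $p_i$ descend. With $c=a_{i+1}\cdots a_j$,
Lemma~\ref{lem:content}(i) gives
\[
 p_i=p_ic^n=p_ic^na_{i+1}=p_ia_{i+1}.
\]
So the $(i+1)$st summand in~\eqref{eq:U3} equals $p_n$. All summands
are at most $p_n$, because $x^n\le x$. Hence $S\in\U_n$, and
Proposition~\ref{prop:U} applies.
\end{proof}

\section{Four nonfinitely based semirings}

\subsection{The construction}

For $N\ge1$, put $A=\{a_0,\ldots,a_N\}$, $B=\{b_0,\ldots,b_N\}$, and
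$D=A\cup B$. Add seven letters $c_1,c_2,c_3,d_1,\ldots,d_4$, called
\emph{markers}, and put
\[
 M=\down(c_1B^*c_2A^*c_3d_1d_2d_3d_4).
\]
For each $\ell\in\{1,2,3,4\}$ we specify a \emph{fixed part}, a set of
\emph{test words} for each $d_k$, and a \emph{reading}
$(i,j)\in\{0,\ldots,N\}^2$ of each test word.
\begin{enumerate}[label=$\ell=\arabic*$:,leftmargin=3.6em]
\item The fixed part consists of the words of length at least two in
$M\cup D^+\cup\bigcup_kd_kB$. The test words are the $a_id_kb_j$, with
reading $(i,j)$.
\item The fixed part is $M\cup D^+$. The test words form $D^*d_kD^*$.
The reading consists of the least index of a letter from $A$ and the
least index of a letter from $B$ in the word. If there is no such
letter, the index is taken to be $N$.
\item The fixed part is $M\cup D^+$. The words in $a_iA^*d_kB^*b_j$ are
the test words with reading $(i,j)$.
\item The fixed part is $M\cup D^+\cup\bigcup_kA^+d_kAD^*$. The words
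in $a_iA^*d_kb_jD^*$ are the test words with reading $(i,j)$.
\end{enumerate}
Given binary relations $R=(R_1,\ldots,R_4)$ on $\{0,\ldots,N\}$, let
$L_\ell(R)$ consist of the fixed part and, for each $k$, the test words
for $d_k$ with reading in $R_k$. This language is regular, and none of
its words repeats a marker.

For $N=1$, take
\begin{alignat*}{2}
 R_1^0&=\{(0,1)\},&\qquad R_2^0&=\{(1,0)\},\\
 R_3^0&=\{(1,0),(1,1)\},& R_4^0&=\{(0,0),(1,0)\},
\end{alignat*}
and define the finite ai-semirings $Q_\ell=S(L_\ell(R^0))$.

\subsection{Their deletion laws}

A deletion law $u\le v$ may have the following properties.
\begin{enumerate}[label=\textup{(D\arabic*)},leftmargin=3.2em]
\item The word $v$ has length one.
\item $\con(v)\ne\con(u)$.
\item The words $u$ and $v$ have different last letters.
\item We can write $u=u_1zyu_2$, with $u_1,u_2$ possibly empty, where
$y$ and $z$ are variables, $z$ occurs exactly once in $u$, and in $v$
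the variable $z$ is either last or followed by a variable outside
$\con(u_1)\cup\{y\}$.
\end{enumerate}
Let (D3$^*$) and (D4$^*$) be the left--right duals of (D3) and (D4).

\begin{proposition}\label{prop:laws}
A deletion law holds in $Q_1$ if it lacks \textup{(D1)}, and in $Q_2$
if it lacks \textup{(D2)}. It holds in $Q_3$ if it lacks both
\textup{(D3)} and \textup{(D3$^*$)}, and in $Q_4$ if it lacks both
\textup{(D3$^*$)} and \textup{(D4)}.
\end{proposition}

\begin{proof}
Let $L=L_\ell(R^0)$ and $u=z_1\cdots z_r$. To
check~\eqref{eq:criterion}, suppose that
\[
 W=Uw_1\cdots w_rV\in L,\qquad w_j\in\varphi(z_j).
\]
A \emph{selection} is obtained by replacing each occurrence of a
variable $z$ in $v$ by some $w_j$ with $z_j=z$, and placing the result
between $U$ and $V$. We need a selection in $L$.

An embedding of $v$ as a subword of $u$ gives a selection that is a
subword of $W$. This settles $\ell=1$, since then $L$ is closed under
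subwords of length at least two. For $\ell\ge2$ it settles the case
$W\in M\cup D^+$. We may thus assume that $\ell\ge2$ and that $W$ has
exactly one marker $d$, which is one of the $d_k$.

Suppose that $d$ lies in $w_j$, and that $z_j$ is absent from $v$ or
repeated in $u$. Then some selection avoids $w_j$ and lies in $D^+$. So
we may assume that $d$ lies in $U$, in $V$, or in some $w_j$ for which
$z_j$ occurs exactly once in each of $u$ and $v$. Every selection then
contains $d$ exactly once.

Let $\ell=2$. The condition that the reading lie in $R_k^0$ requires
the presence of at most one specified letter and the absence of at most
one other. A selection introduces no new letter. Since
$\con(v)=\con(u)$, it can be made to use any prescribed $w_j$. So some
selection satisfies the condition.

Let $\ell=3$. If $v$ has length at least two, embed it using the first
and last positions of $u$. Otherwise $v=z_1=z_r$ is repeated in $u$,
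so $d$ lies in $U$ or $V$; select $w_r$ or $w_1$, respectively. In each
case we obtain a subword of $W$ with the same first letter, marker, and
last letter. It is a test word with the same reading.

Let $\ell=4$. Embed $v$ using the first position of $u$. The selection
has the same first letter as $W$, and its part before $d$ lies in
$A^+$. It belongs to $L$ if the letter after $d$ is unchanged. That
letter can change or disappear only if $d$ ends some $w_j$ with $j<r$.
As (D4) fails, $z_j$ is then followed in $v$ by $z_{j+1}$ or by some
$z_i$ with $i<j$. At that position select $w_{j+1}$ or $w_i$ instead.
The first choice restores the letter after $d$. The second gives a word
in $A^+dAD^*$, since $w_i\in A^+$.
\end{proof}

\subsection{Absence of finite bases}

\begin{proposition}\label{prop:nfb}
Each $Q_\ell$ is nonfinitely based.
\end{proposition}

\begin{proof}
Fix $K\ge1$ and $N>4(K+2)$. On $\{0,\ldots,N\}$ take the relations
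\[
 R_1:\ i<j,\qquad R_2:\ i>j+1,\qquad R_3:\ i>0,\qquad R_4:\ j<N.
\]
Write $L=L_\ell(R)$ and $L^0=L_\ell(R^0)$. We show that $S(L)$ fails an
inequality of $Q_\ell$, but satisfies every inequality of $Q_\ell$ with
a linear lower side and at most $K$ variables. As $K$ is arbitrary,
Lemma~\ref{lem:linear} then excludes a finite basis.

\smallskip
\emph{An inequality of $Q_\ell$ that fails in $S(L)$.} Put
\[
 w=c_1b_0\cdots b_Nc_2a_0\cdots a_Nc_3d_1d_2d_3d_4.
\]
Let $q$ be the sum of the seven words obtained from $w$ by doubling one
marker, the words
\begin{equation}\label{eq:path}
 a_id_1b_i\ \ (0\le i\le N),\quad a_{i+1}d_2b_i\ \ (0\le i<N),\quad
 a_0d_3b_0,\quad a_Nd_4b_N,
\end{equation}
and, if $\ell=1$, all the letters of $D$. Then $w\in L$ and no summand
of $q$ lies in $L$. So $w\le q$ fails in $S(L)$.

Suppose that it fails in $Q_\ell$. Then there are $U,V$ and a
substitution $\alpha$ of words such that $W=U\alpha(w)V\in L^0$, while
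$U\alpha(q)V$ misses $L^0$. If $W\notin M$, then $W$ has at most one
marker, so $\alpha(c)$ contains no marker for some marker $c$ of $w$.
Doubling this factor keeps $W$ in $L^0$, as is clear from the four
definitions. (For $\ell=1$, the length of $W$ forces $W\in D^+$.) This
is a contradiction, so $W\in M$.

The automaton of $M$ makes seven steps. The image of each of the seven
markers of $w$ must use a step, for otherwise it could be doubled.
Hence each uses exactly one, and the other factors use none. It follows
that $U$ and $V$ are empty, $\alpha(d_k)=d_k$,
$\alpha(a_i)\in\{a_0,a_1\}^+$, and $\alpha(b_j)\in\{b_0,b_1\}^+$. If
$\ell=1$, the words $\alpha(a_i)$ and $\alpha(b_j)$ are letters, since
they lie outside $L^0$.

Thus $\alpha(a_id_kb_j)$ is a test word. Its reading has the form
$(f_i,g_j)$, where $f_i$ depends only on $\alpha(a_i)$ and $g_j$ only
on $\alpha(b_j)$. The images of the words~\eqref{eq:path} lie outside
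$L^0$. This says that
\[
 f_0=0,\qquad f_i=0\Rightarrow g_i=0,\qquad
 g_i=0\Rightarrow f_{i+1}=0,\qquad g_N=1,
\]
which is impossible.

\smallskip
\emph{Inequalities in few variables.} Let $w'\le q'$ hold in $Q_\ell$,
with $w'$ linear and at most $K$ variables in all. Suppose that
$W=U\alpha(w')V\in L$ for a substitution $\alpha$ of words. It suffices
to find a homomorphism $h$ of free monoids, erasing no letter, such
that
\begin{equation}\label{eq:h}
 h(W)\in L^0,\qquad\text{and}\qquad
 h(W')\in L^0\Rightarrow W'\in L\quad\text{for all }W'\in U\alpha(q')V.
\end{equation}
Indeed, we can then apply~\eqref{eq:criterion} for $L^0$ to $h\alpha$,
$h(U)$, and $h(V)$.

For $0\le s,t<N$, let $h_{s,t}$ fix the markers, send $a_i$ to $a_0$ if
$i\le s$ and to $a_1$ otherwise, and send $b_j$ to $b_0$ if $j\le t$
and to $b_1$ otherwise. This map preserves and reflects both membership
in the fixed part and being a test word for $d_k$. A test word for
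$d_k$ with reading $(i,j)$ has an image with reading in $R_k^0$ exactly
when, for $k=1,2,3,4$ respectively,
\begin{equation}\label{eq:preimages}
 i\le s\text{ and }j>t;\qquad i>s\text{ and }j\le t;\qquad i>s;\qquad
 j\le t.
\end{equation}

Suppose first that $W$ lies in the fixed part. Call $j$ \emph{exposed}
if, in one of the at most $K+2$ words $U$, $V$, $\alpha(z)$, the letter
$b_j$ is first, is last, follows the first marker, or has least index
among the letters from $B$. At most $4(K+2)$ indices are exposed, so
some $t<N$ is not. Take $h=h_{t,t}$. The four relations
in~\eqref{eq:preimages} are contained in $R_1,\ldots,R_4$, apart from
the pair $(t+1,t)$ in the second. But the second coordinate of the
reading of a test word in $U\alpha(q')V$ is either exposed or equal to
$N$. So~\eqref{eq:h} holds.

Otherwise $W$ is a test word for some $d_k$, with reading
$(i,j)\in R_k$. According as $k=1,2,3,4$, take
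\[
 (s,t)=(i,i),\quad(j+1,j),\quad(0,0),\quad(0,N-1).
\]
The $k$th relation in~\eqref{eq:preimages} then contains $(i,j)$ and is
contained in $R_k$. Let $h$ agree with $h_{s,t}$, except that
$h(d_{k'})=d_{k'}^2$ for $k'\ne k$. No word containing such a $d_{k'}$
is sent into $L^0$, and~\eqref{eq:h} follows.
\end{proof}

\section{The classification}\label{sec:class}

Say that a property \emph{occurs} in $\Sigma$ if at least one law in
$\Sigma$ has it. We prove Theorem~\ref{thm:main} together with the
further equivalent condition:
\begin{enumerate}[start=4]
\item (D1) and (D2) occur in $\Sigma$, and so do both members of at
least one of the pairs
\[
 \{\text{(D3)},\text{(D3$^*$)}\},\qquad
 \{\text{(D3)},\text{(D4)}\},\qquad
 \{\text{(D3$^*$)},\text{(D4$^*$)}\}.
\]
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies (ii), and (ii) implies (iii) by
Proposition~\ref{prop:nfb}. Assume (iii) and apply
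Proposition~\ref{prop:laws}. Excluding $Q_1$ and $Q_2$ shows that (D1)
and (D2) occur. Excluding $Q_3$ shows that (D3) or (D3$^*$) occurs; by
symmetry, assume the former. Excluding $Q_4$ gives (D3$^*$) or (D4).
This proves (iv).

Assume (iv). By symmetry, we may suppose that (D3) occurs together with
(D3$^*$) or (D4). Let $S$ be a finite model of $\Sigma$, and let
$e,s\in S$ with $e^2=e$. We verify the hypotheses of
Theorem~\ref{thm:sufficient}(i).

In a law $u\le v$ with (D2), substitute $e$ for the variables of $v$
and $e+s$ for the others. Multiply by $e$ on both sides. The lower side
has $ese$ as a summand, so $ese\le e$.

In a law with (D3), substitute $e$ for the last variable of $v$ and
$e+s$ for the others. Multiply by $e$ on the left. The lower side has
$es$ as a summand, and the upper side is at most $e$ by the preceding
paragraph. Hence
\begin{equation}\label{eq:es}
 es\le e.
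\end{equation}
In particular, $x^\omega\ge x^{\omega+1}\ge\cdots\ge x^{2\omega}=x^\omega$.

A law with (D1) gives $x^k\le x$ for some $k\ge2$. By induction,
$x^{1+j(k-1)}\le x$ for all $j\ge1$, and so $x^{\omega+1}\le x$.
Therefore
\[
 x^\omega y\le x^\omega=x^{\omega+1}\le x.
\]

For $a,b\in S$, put $f=(ab)^\omega$ and $f'=(ba)^\omega$. By
Lemma~\ref{lem:content}(i), $ff'=f$ and $f'f=f'$. It remains to prove
$esf=esf'$, and by symmetry it is enough to prove $esf\le esf'$. If
(D3$^*$) occurs, the dual of~\eqref{eq:es} gives $f=ff'\le f'$, and we
are done.

Otherwise take a law with (D4). Substitute $s$ for $z$, substitute $f'$
for the variable following $z$ in $v$ if there is one, and substitute
$e+f$ for all other variables. Multiply by $e$ on the left and by $f'$
on the right. On the lower side, choose the summand $e$ throughout
$u_1$, the summand $f$ for $y$, and $f$ or $f'$ throughout $u_2$. This
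gives $esf$. On the upper side, $s$ is followed immediately by $f'$, so
that side is at most $esf'$ by~\eqref{eq:es}. Thus $esf\le esf'$, and
(i) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
Condition (iv) requires $v$ to be a variable $x$. Then (D3) says that
$u$ does not end in $x$, and this implies (D2). Property (D4) says that
$x$ occurs once in $u$ and is not last. Together with the dual
statements, this gives the asserted criterion.
\end{proof}

\begin{remark}
Laws can succeed together although each fails separately. For example,
$\{x^2\le x,\ xyz\le xy\}$ satisfies (iv). By contrast, the nonfinitely
based semiring $Q_3$ satisfies both $x^2\le x$ and $xyz\le xz$.
\end{remark}

\section{The optimal number of variables}\label{sec:variables}

Fix $n\ge3$ and put $m=n-2$. For a finite nonempty set $A$ of
variables, let $E_A$ be the $n$th power of their product in some fixed
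order. A \emph{block word} with $r$ marked positions is a nonempty word
$E_{A_0}a_1E_{A_1}\cdots a_rE_{A_r}$, where the $a_i$ are variables and
$E_\varnothing$ is omitted. We use the following facts from
\cite[Lemma~3.1 and Proposition~3.3]{Wu}.

\begin{lemma}[Wu]\label{lem:wu}
In $\W_n$, the term $E_A$ is the greatest multiplicatively idempotent
lower bound of the variables in $A$, and $w^n\approx E_{\con(w)}$ for
every word $w$. Every term is equivalent to a sum of block words in its
variables, each with at most $m$ marked positions.
\end{lemma}

Put $X=\{x_1,\ldots,x_m\}$, $Y=\{y_0,\ldots,y_m\}$, and $Z=X\cup Y$, so
that $|Z|=2n-3$. A word is \emph{generic} if it is obtained from
$y_0^nx_1y_1^n\cdots x_ry_r^n$, for some $r\le m$, by omitting some or
none of the factors $y_i^n$.

\begin{proposition}\label{prop:upper}
Every subvariety of $\W_n$ is defined within $\W_n$ by inequalities of
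the forms
\[
 y^k\le z\quad(1\le k\le n)\qquad\text{and}\qquad
 v\le q\quad(v\text{ generic},\ \con(q)\subseteq\con(v)).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:wu}, we need only consider $w\le q$ with
$w=E_{A_0}a_1\cdots a_rE_{A_r}$ and $r\le m$.

Suppose that every summand of $q$ has a variable outside $\con(w)$.
Substituting $y$ for the variables of $w$ and $z$ for the others gives
$y^k\le z$, where $k$ is the length of $w$. Conversely, $y^k\le z$
implies $w\le q$: substitute the sum of the variables of $w$ for $y$,
and $q$ for $z$. Since $y^{n+1}\approx y^n$, we may take $k\le n$.

Otherwise some summand uses only variables of $w$, and so lies above
$E_{\con(w)}$. Substitute $E_{\con(w)}$ for all variables outside
$\con(w)$. Each summand that changes is now below $E_{\con(w)}$ and can
be dropped. The resulting inequality implies the original one. We may
therefore assume that $\con(q)\subseteq\con(w)$.

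Let $v$ be the generic word with $r$ letters from $X$ in which $y_i^n$
is present exactly when $A_i\ne\varnothing$. For $z\in\con(w)$ put
\[
 \varphi(z)=\sum_{i:\,a_i=z}x_i+\sum_{i:\,z\in A_i}y_i.
\]
Then $v\le\varphi(w)$ in $\W_n$, so $w\le q$ implies $v\le\varphi(q)$.
For the converse, let $\psi(x_i)=a_i$ and $\psi(y_i)=E_{A_i}$. We have
$\psi(v)\approx w$ and $\psi\varphi(z)\le z$ for each $z$. Thus
$v\le\varphi(q)$ implies $w\le\psi\varphi(q)\le q$.
\end{proof}

For the lower bounds, put
\[
 v_*=y_0^nx_1y_1^n\cdots x_my_m^n,\qquad
 I=\down(y_0^*x_1y_1^*\cdots x_my_m^*).
\]
For $1\le i\le m$, let $v_i$ be $v_*$ with $x_i$ doubled. Call
$L\subseteq Z^+$ \emph{admissible} if it is the union of $I$ and
finitely many chain languages, each of which has at most $m$ blocks and
omits some letter of $Z$ altogether. Then $v_*\in L$ and $v_i\notin L$.
Each of the automata involved makes at most $m<n$ steps. Consequently,
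\begin{equation}\label{eq:noblock}
 E_A\notin L\quad\text{if $A$ is contained in no block of these automata.}
\end{equation}

\begin{lemma}\label{lem:rigid}
If $L$ is admissible, then $S(L)\in\W_n$. Suppose further that
$U\varphi(v_*)V$ meets $L$, and that $U\varphi(v_i)V$ misses $L$ for
all $i$. Then $U\in y_0^*$ and $V\in y_m^*$, and there are summands
$\alpha(z)\in\varphi(z)$ with
\[
 \alpha(y_i)\in y_i^+,\qquad
 \alpha(x_i)\in\down(y_{i-1}^*x_iy_i^*).
\]
\end{lemma}

\begin{proof}
The language $L$ is closed under subwords, so $S(L)$ is an incline.
Among any $m+1$ consecutive factors of a word of $L$, one is read
without a step and can be repeated. By~\eqref{eq:criterion}, this gives
$\sigma_n$.

Read a word of $U\varphi(v_*)V\cap L$ in one of the automata. One of the
$n$ factors taken from $\varphi(y_i)$ is read at a single state $s_i$;
call it $\alpha(y_i)$. Let $\alpha(x_i)$ be the factor taken from
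$\varphi(x_i)$. If $s_{i-1}=s_i$, then $\alpha(x_i)$ can be doubled,
which gives a word of $U\varphi(v_i)V\cap L$. Hence
$s_0<s_1<\cdots<s_m$. The automaton is therefore that of $I$, and
$s_i=i$. All the assertions follow.
\end{proof}

\begin{proposition}\label{prop:lower}
There is a finite member of $\W_n$ that fails an inequality which holds
in all of its subalgebras generated by at most $2m$ elements.
\end{proposition}

\begin{proof}
Put $\tau=\min\{1,m-1\}$ and $C_i=Z\setminus\{x_i,y_i,x_{i+1}\}$ for
$0\le i\le m$, where $x_0$ and $x_{m+1}$ are ignored. Let $L$ be the
union of $I$, the languages
\[
 (Y\cup T)^+\qquad(T\subseteq X,\ |T|=\tau),
\]
and, only when $m\ge4$, the languages $\down(y_0^*C_i^*y_m^*)$. Then
$L$ is admissible. By~\eqref{eq:noblock}, $E_A\notin L$ whenever $A$
contains $Y$ and more than $\tau$ letters of $X$.

Let $q$ be the sum of all words in $Z^+\setminus L$ of length at most
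$2n^2$. The inequality $v_*\le q$ fails in $S(L)$. Suppose that it
fails in the subalgebra generated by the classes of a set $G$ of terms.
We prove that $|G|\ge2m+1$.

There are $U,V$, and a substitution $\varphi$ whose values are sums of
products of members of $G$, such that $U\varphi(v_*)V$ meets $L$ and
$U\varphi(q)V$ does not. Take $\alpha$ from Lemma~\ref{lem:rigid}. For
each $z\in Z$, fix a product $P_z\subseteq\varphi(z)$ of members of $G$
with $\alpha(z)\in P_z$. In each factor of $P_z$ choose a summand, so
that the chosen summands multiply to $\alpha(z)$.

\smallskip
\emph{At least $m$ members of $G$ have no summand in $Y^+$.} Let
$T\subseteq X\setminus\{x_j\}$ with $|T|=\tau$. We claim that $P_{x_j}$
has no summand over $Y\cup T$. Otherwise put $A=Y\cup T\cup\{x_j\}$.
Using that summand for $x_j$, and $\alpha$ for the other letters, we
find a word of $(Y\cup T)^+$ in $U\varphi(E_A)V$. This is impossible,
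since $E_A$ is a summand of $q$.

In particular, some factor $g_j$ of $P_{x_j}$ has no summand in $Y^+$.
Its chosen summand is a word over $Y\cup\{x_j\}$ that contains $x_j$.
As $\alpha(x_j)$ contains $x_j$ at most once, the chosen summands of
all the other factors lie in $Y^+$. If $g_i=g_j$ with $i\ne j$, then
$m\ge2$ and $P_{x_j}$ has a summand over $Y\cup\{x_i\}$, contrary to
the claim. So $g_1,\ldots,g_m$ are distinct.

\smallskip
\emph{At least $m+1$ members of $G$ have a summand in $Y^+$.} Let $G_i$
consist of the members of $G$ with a summand in $y_i^+$. All factors of
$P_{y_i}$ lie in $G_i$. We show that $|\bigcup_iG_i|\ge m+1$.

Let $m\ge4$. If $G_i\subseteq\bigcup_{j\ne i}G_j$, then $P_{y_i}$ has a
summand over $Y\setminus\{y_i\}$. For $z\in C_i$, the word $\alpha(z)$
is over $C_i$. So, for $A=C_i\cup\{y_i\}$, the set $U\varphi(E_A)V$
meets $\down(y_0^*C_i^*y_m^*)$. But $A$ contains $Y$ and at least two
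letters of $X$, so $E_A$ is a summand of $q$. This contradiction shows
that each $G_i$ has a member lying in no other $G_j$.

Let $m\le3$. If $G_i\subseteq G_j$ with $i\ne j$, then $P_{y_i}$ has a
summand in $y_j^+$. Form $W$ by inserting $y_i$ between two occurrences
of $y_j$ in $v_*$. Then $W$ is a summand of $q$. Using the summand just
found at the inserted position, and $\alpha$ elsewhere, we see that
$U\varphi(W)V$ meets $I$, a contradiction. Hence $G_0,\ldots,G_m$ are
pairwise incomparable. A set with at most $m\le3$ elements has no $m+1$
pairwise incomparable subsets, so the required bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:sharp}(i)}]
Proposition~\ref{prop:upper} gives the bound $2m+1=2n-3$. Let $\V$ be
defined within $\W_n$ by the inequality of
Proposition~\ref{prop:lower}. The algebra constructed there satisfies
all identities of $\V$ in at most $2m$ variables, but does not belong
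to $\V$.
\end{proof}

An incline of additive height $h\ge2$ belongs to $\W_{h+1}$
\cite[Proposition~2.3]{Wu}. The defining identities of $\W_{h+1}$ use
$\max\{3,h\}$ variables. We obtain the following bound in place of the
bound $h-1+2^h$ of~\cite{Wu}.

\begin{corollary}\label{cor:height}
Every incline of finite additive height $h\ge2$ has a finite basis of
identities in at most $2h-1$ variables.
\end{corollary}

\section{Counting the subvarieties}

We keep the notation of Section~\ref{sec:variables}. Call
$A\subseteq Z$ \emph{closed} if $x_i\in A$ implies $y_{i-1},y_i\in A$.
Let $\kappa_m$ be the number of closed sets. If $p_m$ of them contain
$y_m$ and $r_m$ do not, then
\[
 p_0=r_0=1,\qquad p_m=2p_{m-1}+r_{m-1},\qquad r_m=p_{m-1}+r_{m-1}.
\]
Thus $\kappa_m$ is the Fibonacci number $F_{2m+3}$, and
\begin{equation}\label{eq:fib}
 \log_2\kappa_m=2m\log_2\gamma+O(1).
\end{equation}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:sharp}(ii)}]
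\emph{Upper bound.} There are fewer than $2^{m+2}$ generic words. For
such a word $v$, let $\delta$ fix each $y_i$ and send $x_i$ to
$y_{i-1}^nx_iy_i^n$, omitting any variable absent from $v$. In $\W_n$
we have $\delta(v)\approx v$ and $\delta(z)\le z$. So $v\le q$ is
equivalent to $v\le\delta(q)$.

Let $\con(q)\subseteq\con(v)$, and write $q$ as a sum of block words by
Lemma~\ref{lem:wu}. The same lemma shows that $\delta(E_A)$ depends
only on the least closed set containing $A$. Hence the images of these
block words represent at most
\[
 P=(m+1)(2m+1)^m\kappa_m^{\,m+1}
\]
elements. By Proposition~\ref{prop:upper}, every subvariety is defined
by a subset of a fixed list of at most $n+2^{m+2}2^P$ inequalities.
Using~\eqref{eq:fib}, we obtain
\[
 \log_2\log_2\log_2|\Lat(\W_n)|\le\log_2P+O(1)
 =2m^2\log_2\gamma+O(m\log m).
\]

\emph{Lower bound.} Let $m$ be large. At least $\kappa_{m-1}$ closed
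sets omit $x_1$, and at most $m+1$ of them have fewer than two
elements. So there is a family $\mathcal F$ of closed sets omitting
$x_1$, all of the same size $s\ge2$, with
\[
 |\mathcal F|\ge(\kappa_{m-1}-m-1)/(2m).
\]
For each sequence $A_1,\ldots,A_{m-2}$ in $\mathcal F$ whose consecutive
members are distinct, put
\[
 J=\down(y_0^*A_1^*\cdots A_{m-2}^*y_m^*),\qquad
 w_J=E_{A_1}\cdots E_{A_{m-2}}.
\]
Suppose that $w_J$ lies in the language $J'$ of a second such sequence
$A_1',\ldots,A_{m-2}'$. Some copy of the product of the letters of $A_j$
is read at a single state $k(j)$. Comparing sizes gives
$A_j=A'_{k(j)}$. Since $A_j\ne A_{j+1}$, the function $k$ is strictly
increasing, and hence is the identity. So the sequences coincide. Also
$w_J\notin I$, because $s\ge2$. In particular, the set $\mathcal J$ of
these languages has at least $(|\mathcal F|-1)^{m-2}$ members.

For $T\subseteq\mathcal J$, put
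\[
 L_T=I\cup\bigcup_{J\in T}J,\qquad
 q_T=\sum_{i=1}^m v_i+\sum_{J\in\mathcal J\setminus T}w_J.
\]
The language $L_T$ is admissible, and $v_*\le q_T$ fails in $S(L_T)$.
Suppose that it fails in $S(L_{T'})$, with witnesses $\varphi,U,V$.
Take $\alpha$ from Lemma~\ref{lem:rigid}. For a closed set $A$, the
substitution $\alpha$ sends letters of $A$ to words over $A$. Hence
$U\alpha(w_J)V\in J$ for every $J\in\mathcal J$. If $J\in T'$, then
$w_J$ cannot be a summand of $q_T$. Therefore $T'\subseteq T$.

Now restrict $T$ and $T'$ to subsets of size
$\lfloor|\mathcal J|/2\rfloor$. Then $v_*\le q_T$ fails in $S(L_{T'})$
exactly when $T'=T$. So distinct families of the algebras $S(L_T)$
generate distinct subvarieties of $\W_n$, and
\[
 \log_2|\Lat(\W_n)|\ge
 \binom{|\mathcal J|}{\lfloor|\mathcal J|/2\rfloor}
 \ge\frac{2^{|\mathcal J|}}{|\mathcal J|+1}.
\]
By~\eqref{eq:fib}, $\log_2|\mathcal J|\ge2m^2\log_2\gamma-O(m\log m)$.
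This matches the upper bound, and $m=n-2$ gives the stated formula.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} classifies sets of inequalities between words
that hold in inclines. It does not classify all laws of inclines having
a sum on the upper side. The bound $2n-3$ is exact for $\W_n$, but we
do not claim that the bounds in Proposition~\ref{prop:U} and
Corollary~\ref{cor:height} are best possible. The exact values of
$|\Lat(\W_n)|$ are not determined here.
\end{remark}

\end{document}
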